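\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\Z_p}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}
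\newcommand{\calI}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sfrak}{\mathfrak{s}}
\newcommand{\tfrak}{\mathfrak{t}}
\newcommand{\Ts}{\T_{\sfrak}}
\newcommand{\Tsa}{\T_{\sfrak,\alpha}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\cbf}{\mathbf{c}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\koly}{\boldsymbol{\kappa}}
\newcommand{\KS}{\mathbf{KS}}
\newcommand{\KSuni}{\overline{\KS}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cor}{cor}
\DeclareMathOperator{\res}{res}

\title{A short construction of anticyclotomic Kolyvagin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mastella and Zerman proved that a ($p$-complete) anticyclotomic Euler system for a Galois representation of rank two yields a modified universal Kolyvagin system for the representation and for its anticyclotomic twist. We give one short proof of both results. Each class of the Euler system is replaced by a normalized cocycle with group ring coefficients. The Kolyvagin class is the leading coefficient of this cocycle, and the finite-singular relation is read off from its values at two elements. For the untwisted representation, we also show that the modification can be removed by shrinking the set of primes.
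\end{abstract}

\maketitle

\section{Introduction}

Kolyvagin \cite{Kol} bounded Selmer groups of elliptic curves by means of cohomology classes derived from Heegner points. Mazur and Rubin \cite{MR} isolated the properties of such derived classes in the notion of Kolyvagin system, and Howard \cite{How} adapted this notion to ring class fields. Similar constructions were carried out by Nekov\'a\v{r} \cite{Nek} for Heegner cycles, and by B\"uy\"ukboduk \cite{Buy} and Zerman \cite{Zer} for Hida families. Mastella and Zerman \cite{MZ} gave an axiomatic treatment of the passage from Euler systems to Kolyvagin systems in this setting. The purpose of this article is to give a simpler proof of their main theorems.

Let $p$ be an odd prime, $K$ an imaginary quadratic field and $\T$ a representation of $G_\Q$ of rank $2$ over a complete local ring $\calR$, subject to Assumptions \ref{ass:K} and \ref{ass:T}. An anticyclotomic Euler system consists of classes $\cbf(n)\in H^1(K[n],\T)$ over ring class fields, linked by a norm relation and a congruence relation. A universal Kolyvagin system consists of classes $\kappa(n)_\sfrak$ over $K$, with values in finite quotients $\Ts$ of $\T$, such that the ramification of $\kappa(n\ell)_\sfrak$ at $\ell$ equals the value of $\kappa(n)_\sfrak$ at Frobenius. It is called \emph{modified} if the equality holds up to an automorphism $\chi_\ell$ of $\T$. In the following statements $\calP'$ is the set of Kolyvagin primes of Definition \ref{def:primes}; under the hypotheses of \cite{MZ}, it is the set used there.

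\begin{theoremx}[Theorem \ref{th:main}; {\cite[Theorem A]{MZ}}]\label{thm:A}
Every anticyclotomic Euler system $\{\cbf(n)\}$ for $\T$ gives a modified universal Kolyvagin system $\koly$ for $(\T,\calP')$ with $\koly(1)=\Cor^{K[1]}_K\cbf(1)$.
\end{theoremx}

An Euler system is $p$-complete if it is given compatibly over all the layers of the anticyclotomic $\Zp$-extension of $K$. Let $\T^\ac$ be the twist of $\T$ by the corresponding Iwasawa algebra.

\begin{theoremx}[Theorem \ref{th:iwasawa}; {\cite[Theorem B]{MZ}}]\label{thm:B}
Every $p$-complete anticyclotomic Euler system $\{\bbf(np^\alpha)\}$ for $\T$ gives a modified universal Kolyvagin system $\koly^\ac$ for $(\T^\ac,\calP')$ with $\koly^\ac(1)=\Cor^{K[1]}_K\varprojlim_\alpha\bbf(p^\alpha)$.
\end{theoremx}

The proof in \cite{MZ} takes the classical route. One applies Kolyvagin's derivative operator to $\cbf(n)$, shows that the result is invariant, descends it to $K[1]$ by inflation-restriction and corestricts it to $K$. The local conditions are followed through these steps by semi-local cohomology. To find the ramification at $\ell$, one has to make the inverse of restriction explicit on cocycles, which is done by extending \cite[Sections 7 and 9]{Nek}. The argument is then repeated for $\T^\ac$. The recent ultra-Kolyvagin systems of Marannino and Zerman \cite{MaZ} start from the same recipe.

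Our proof goes down to $K$ first, with integral coefficients, and has three steps.
\begin{enumerate}
\item We corestrict $\cbf(n)\otimes1$ to a class over $K$ with values in $\T$ tensored with a group ring, and we represent this class by the unique cocycle $z_n$ that vanishes at a fixed element $\gamma\in G_K$. The group ring has one variable $X_\ell$ for each $\ell\mid n$, and the norm relation becomes an equality of functions, $z_{n\ell}|_{X_\ell=0}=a_\ell z_n$.
\item Modulo the $a_\ell$, the $\ell+1$ and the $X_\ell^2$, this equality forces $z_n=\kappa(n)\prod_{\ell\mid n}X_\ell$. This defines $\kappa(n)$.
\item The congruence relation gives the value of $z_{n\ell}$ at a Frobenius element $\Phi$. Its value at an inertia element $\sigma$ then follows from $(\Phi-1)z_{n\ell}(\sigma)=(\sigma-1)z_{n\ell}(\Phi)$. The first value gives the transverse condition, and the second the finite-singular relation.
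\end{enumerate}
No derivative operator, inverse of restriction, cocycle formula for corestriction or semi-local cohomology is needed. The anticyclotomic tower is one more factor of the group ring, so Theorem \ref{thm:B} needs no separate computation. The construction occupies Sections \ref{sec:cocycles} and \ref{sec:ES-to-KS}, and it uses no result of \cite{MZ}. Two hypotheses of \cite{MZ} turn out to be unnecessary: the coprimality of $Np$ with the discriminant of $K$, and the condition \cite[Assumption 2.26]{MZ} on the normalization of the $a_\ell$.

Several ingredients are known. The interpretation of Kolyvagin's derivatives as Taylor coefficients of a group ring element is due to Darmon \cite{Dar}; see also Sano \cite[Section 3]{San}, where the descent to the base field is deduced from the classical one. The idea of evaluating the norm relation at Frobenius and cancelling $\Phi-1$ is Nekov\'a\v{r}'s \cite[Section 9]{Nek}, and our $\chi_\ell$ is the automorphism found in \cite{MZ}. The commutation of Frobenius and inertia is exploited in \cite[Section 4.7]{Rub}. Normalizing cocycles at an element without fixed vectors is a standard device, and elements like $\gamma$ occur in \cite[Section 9.1]{Rub}. Our contribution is to combine these so that the classes and all their local properties come from the single family $\{z_n\}$.

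In Section \ref{sec:complements} we check that our classes coincide with those of \cite{MZ}. We also settle, for $\T$, a point left open in the introduction of \cite{MZ}.

\begin{theoremx}[Theorem \ref{th:unmodified}]\label{thm:C}
After replacing $\calP'$ with an explicit infinite subset, Theorem \ref{thm:A} holds with $\chi_\ell=\mathrm{id}$ for every $\ell$.
\end{theoremx}

\subsection{Notation}

Number fields are subfields of a fixed $\bar\Q$, and $\tau\in G_\Q$ is a complex conjugation. Cohomology is continuous. If $L$ is Galois over the base field, an element $g$ acts on cocycles of $G_L$ by $(gy)(h)=g\,y(g^{-1}hg)$. For a class $y\in H^1(L,M)$ and $h\in G_L$, the value $y(h)$ is well defined modulo $(h-1)M$. We use that corestriction is transitive and functorial in $M$, and that $\res\circ\Cor^L_K=\sum_{g\in\Gal(L/K)}g$ for $L/K$ finite Galois \cite[Section I.5]{NSW}. For a finite abelian group $A$ we write $M[A]=M\otimes_{\Zp}\Zp[A]$. For a set of primes $\calQ$, we write $\calN(\calQ)$ for the set of squarefree products of its elements, including $1$.

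\section{Euler systems and Kolyvagin systems}

Sections \ref{sec:fields}--\ref{sec:primes} contain the definitions and the choice of the primes. The construction follows in Sections \ref{sec:cocycles} and \ref{sec:ES-to-KS}.

\subsection{Ring class fields}\label{sec:fields}

Let $p$ be an odd prime and $N$ a positive integer prime to $p$.

\begin{assumption}\label{ass:K}
The imaginary quadratic field $K$ has discriminant different from $-3$ and $-4$, and class number prime to $p$.
\end{assumption}

Let $\calP$ be the set of primes $\ell\nmid Np$ inert in $K$, and write $\lambda$ for the prime of $K$ above $\ell$. Let $K[n]$ be the ring class field of conductor $n$. For $\alpha\ge0$, let $K_\alpha$ be the layer of degree $p^\alpha$ of the anticyclotomic $\Zp$-extension, and put $\Gamma_\alpha=\Gal(K_\alpha/K)$. Throughout this section we fix $\alpha$ and write
\[
L_n=K_\alpha K[n]\qquad(n\in\calN(\calP)).
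\]
For Theorem \ref{thm:A} only $\alpha=0$ is needed. We use two facts from class field theory (see \cite[Sections 7 and 9]{Cox} and \cite[Section 3]{Gro}).
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The extension $L_n/K$ is abelian and unramified outside $np$. The field $L_n$ is Galois over $\Q$, and every automorphism of $L_n$ that is nontrivial on $K$ has order $2$.
\item\label{C2} For $n\ell\in\calN(\calP)$, the extension $L_{n\ell}/L_n$ is totally ramified above $\ell$. Restriction identifies its Galois group with $\calG_\ell=\Gal(K[\ell]/K[1])$, which is cyclic of order $\ell+1$.
\end{enumerate}

For each $\ell\in\calP$, fix a decomposition group $\calD_\ell\subseteq G_\Q$ with inertia subgroup $\calI_\ell$, an arithmetic Frobenius $\varphi_\ell\in\calD_\ell$, and a lift $\sigma_\ell\in\calI_\ell$ of a generator of $\calG_\ell$. Put
\[
\Phi_\ell=\varphi_\ell^2 .
\]
Then $G_{K_\lambda}=\calD_\ell\cap G_K$ is topologically generated by $\calI_\ell$ and $\Phi_\ell$. By \ref{C1}, \emph{the element $\Phi_\ell$ fixes every $L_n$}, even when $\ell\mid n$.

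Let $K(\ell)$ be the maximal $p$-extension of $K$ in $K[\ell]$, and put $\Delta_\ell=\Gal(K(\ell)/K)$. Since $p\nmid[K[1]:K]$, the group $\Delta_\ell$ is generated by the image of $\sigma_\ell$, and its order is the $p$-part of $\ell+1$.

\subsection{Hypotheses}

Let $(\calR,\m)$ be a complete Noetherian local ring with finite residue field of characteristic $p$. Let $\T$ be a free $\calR$-module of rank $2$ with a continuous linear action of $G_\Q$, unramified outside $Np$. Write $F_\ell\in\Aut_\calR(\T)$ for the action of $\varphi_\ell$. The following conditions are \cite[Assumptions 2.12 and 2.13]{MZ}. We order $\Z_{>0}^2$ componentwise.

\begin{assumption}\label{ass:T}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There are proper ideals $J_1\supseteq J_2\supseteq\cdots$ of $\calR$ with $\calR/J_j$ finite and free over $\Zp$, such that $\calR=\varprojlim_\sfrak\calR/I_\sfrak$, where $I_\sfrak=(p^{s_1},J_{s_2})$ for $\sfrak=(s_1,s_2)\in\Z_{>0}^2$.
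\item The $G_\Q$-representation $\bar\T=\T/\m\T$ is irreducible.
\item For each prime $\ell\nmid Np$, Frobenius at $\ell$ has determinant $\ell$ on $\T$.
\item The eigenspaces of $\tau$ on $\T$ for $1$ and $-1$ have rank one.
\item\label{scalars} Each scalar in $1+p\Zp$ is the action on $\T$ of an element of $G_\Q$.
\end{enumerate}
\end{assumption}

Put $\Ts=\T/I_\sfrak\T$ and $\Tsa=\Ts[\Gamma_\alpha]$, with $G_K$ acting on both factors. Fix arbitrary units $u_\ell\in\calR^\times$ for $\ell\in\calP$, and define $a_\ell\in\calR$ by $\Tr F_\ell=u_\ell a_\ell$.

Let $K(\Ts)$ be the extension of $K$ cut out by $\Ts$, and let $\calP_\sfrak$ be the set of $\ell\in\calP$ such that $\varphi_\ell$ is conjugate to $\tau$ in $\Gal(K(\Ts)/\Q)$. As $\tau$ is an involution of trace $0$ and determinant $-1$, we have
\begin{equation}\label{eq:admissible}
F_\ell^2=1\ \text{on}\ \Ts,\qquad a_\ell\in I_\sfrak,\qquad \ell+1\in I_\sfrak\qquad(\ell\in\calP_\sfrak).
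\end{equation}

\subsection{Anticyclotomic Euler systems}

\begin{definition}\label{def:ES}
Let $\calQ\subseteq\calP$. An \emph{anticyclotomic Euler system} for $(\T,\calQ)$ over $K_\alpha$ is a family of classes $\cbf(n)\in H^1(L_n,\T)$, for $n\in\calN(\calQ)$, that are unramified outside $Np$ and satisfy the following whenever $n\ell\in\calN(\calQ)$ with $\ell$ prime.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $\Cor^{L_{n\ell}}_{L_n}\cbf(n\ell)=a_\ell\,\cbf(n)$.
\item\label{E2} For every decomposition group $\calD\subseteq G_\Q$ above $\ell$, with Frobenius $\varphi\in\calD$, the classes $\cbf(n\ell)$ and $\varphi\,\cbf(n)$ have the same restriction to $\calD\cap G_{L_{n\ell}}$.
\end{enumerate}
\end{definition}

For $\alpha=0$ this is \cite[Definition 2.18]{MZ} for the relaxed Selmer structure.

\subsection{Universal Kolyvagin systems}

If $\ell\in\calP_\sfrak$, then $G_{K_\lambda}$ acts trivially on $\Tsa$. Hence every $y\in H^1(K,\Tsa)$ restricts to a homomorphism on $G_{K_\lambda}$, and $y(\Phi_\ell)$ and $y(\sigma_\ell)$ are well defined. The class $y$ is \emph{transverse} at $\ell$ if this homomorphism vanishes on $G_{K_\lambda}\cap G_{K(\ell)}$.

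\begin{definition}\label{def:KS}
Let $\calQ\subseteq\calP_\sfrak$ be infinite, and let $\chi_\ell\in\Aut_\calR(\T)$ for $\ell\in\calQ$. A \emph{$\{\chi_\ell\}$-Kolyvagin system} for $(\Tsa,\calQ)$ is a family of classes $\kappa(n)\in H^1(K,\Tsa)$, for $n\in\calN(\calQ)$, such that:
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} $\kappa(n)$ is unramified outside $nNp$ and transverse at every $\ell\mid n$;
\item\label{K2} $\kappa(n\ell)(\sigma_\ell)=\chi_\ell\,\kappa(n)(\Phi_\ell)$ whenever $n\ell\in\calN(\calQ)$ with $\ell$ prime.
\end{enumerate}
These systems form a module $\KS(\Tsa,\calQ,\{\chi_\ell\})$. If a set $\calQ$ is filtered by a decreasing family of infinite sets $\calQ_\sfrak\subseteq\calP_\sfrak$, the module of \emph{universal} $\{\chi_\ell\}$-Kolyvagin systems is
\[
\KSuni(\T,\calQ,\{\chi_\ell\})=\varprojlim_\sfrak\,\varinjlim_{\tfrak\succeq\sfrak}\KS(\Ts,\calQ_\tfrak,\{\chi_\ell\}).
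\]
An element $\koly$ of it has a bottom class $\koly(1)\in\varprojlim_\sfrak H^1(K,\Ts)=H^1(K,\T)$.
\end{definition}

This is the notion of \cite[Section 2.7]{MZ} for the relaxed Selmer structure, with $\chi_{n,\ell}=\chi_\ell$, written in coordinates. Indeed, the classes there are $\kappa(n)\otimes\bigotimes_{\ell\mid n}\sigma_\ell\in H^1(K,\Tsa)\otimes\bigotimes_{\ell\mid n}\calG_\ell$, and the finite-singular isomorphism is defined by evaluating unramified classes at $\Phi_\ell$ and singular classes at $\sigma_\ell$.

\subsection{Kolyvagin primes and main result}\label{sec:primes}

Fix a cofinal subset $\Omega\subseteq\Z_{>0}^2$.

\begin{definition}\label{def:primes}
For $\tfrak=(e,j)$, let $\calL_\tfrak$ be the set of $\ell\in\calP_\tfrak$ such that each of the elements $\ell+1\pm a_\ell$ and $\ell+1\pm u_\ell a_\ell$ is $p^e$ times a unit in $\calR/J_j$. Let $\calP'=\bigcup_{\tfrak\in\Omega}\calL_\tfrak$, filtered by the sets
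\[
\calP'_\sfrak=\bigcup_{\tfrak\in\Omega,\ \tfrak\succeq\sfrak}\calL_\tfrak\ \subseteq\ \calP_\sfrak .
\]
\end{definition}

Under \cite[Assumption 2.26]{MZ} one has $u_\ell\equiv\pm1\bmod\m$ for $\ell\in\calP_\tfrak$ and $\tfrak\in\Omega$. The condition on $\ell+1\pm u_\ell a_\ell$ then follows from the one on $\ell+1\pm a_\ell$, so $\calP'$ and $\calP'_\sfrak$ are exactly the sets of \cite[Definition 2.25]{MZ}.

\begin{lemma}\label{lem:infinite}
For every $\tfrak=(e,j)$, the set $\calL_\tfrak^\circ=\{\ell\in\calL_\tfrak: a_\ell\in I_{(2e,j)}\}$ is infinite. In particular, every $\calP'_\sfrak$ is infinite.
\end{lemma}

\begin{proof}
Let $h\in G_\Q$ act on $\T$ as $1+p^e$. By Chebotarev's theorem, infinitely many primes $\ell\nmid Np$, unramified in $K$, have Frobenius conjugate to $\tau h^2$ in $\Gal(K(\T_{(2e,j)})/\Q)$. They lie in $\calP_\tfrak$, because $h^2$ fixes $K(\T_\tfrak)$. Taking trace and determinant gives $a_\ell\equiv0$ and $\ell+1\equiv1-(1+p^e)^4\equiv-4p^e$ modulo $I_{(2e,j)}$. Hence they lie in $\calL_\tfrak^\circ$.
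\end{proof}

The next lemma contains all that we use about a prime of $\calP'$, besides \eqref{eq:admissible}.

\begin{lemma}\label{lem:chi}
For each $\ell\in\calP'$ there is $\chi_\ell\in\Aut_\calR(\T)$ with the following property. Whenever $\ell\in\calL_{(e,j)}$, the operator $F_\ell^2-1$ is injective on $\T/J_j\T$, and
\begin{equation}\label{eq:chi}
(F_\ell^2-1)\chi_\ell=a_\ell-(\ell+1)F_\ell\qquad\text{on }\T/J_j\T .
\end{equation}
\end{lemma}

\begin{proof}
Consider the pairs $(e,j)$ with $\ell\in\calL_{(e,j)}$. They all have the same $e$, since $\ell+1+a_\ell$ is $p^e$ times a unit in $\calR/J_1$. By \eqref{eq:admissible}, $m=(\ell+1)/p^e$ is an integer, and the set of $b\in\calR$ with $a_\ell\equiv p^eb\bmod J_j$ is nonempty. These sets are compact and decrease with $j$, so one $b$ serves for all the pairs. By Definition \ref{def:primes}, the elements $m\pm b$ and $m\pm u_\ell b$ are units. As $F_\ell$ has eigenvalues $\pm1$ on $\bar\T$, we get an automorphism
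\begin{equation}\label{eq:chi-def}
\chi_\ell=(m-u_\ell bF_\ell)^{-1}(mF_\ell-b).
\end{equation}
On the $p$-torsion-free module $\T/J_j\T$, the Cayley--Hamilton theorem gives
\[
F_\ell^2-1=u_\ell a_\ell F_\ell-(\ell+1)=-p^e(m-u_\ell bF_\ell),
\]
and both assertions follow.
\end{proof}

We fix these automorphisms $\chi_\ell$. The following result contains \cite[Theorem 2.30]{MZ}, which is the precise form of Theorem \ref{thm:A}.

\begin{theorem}\label{th:main}
Let $\{\cbf(n)\}$ be an anticyclotomic Euler system for $(\T,\calP')$ over $K$. There is $\koly\in\KSuni(\T,\calP',\{\chi_\ell\})$ with $\koly(1)=\Cor^{K[1]}_K\cbf(1)$.
\end{theorem}

\subsection{Normalized cocycles and local properties}\label{sec:cocycles}

\begin{lemma}\label{lem:gamma}
There is $\gamma\in G_K$ that fixes every Galois $p$-extension of $K$ and such that $\gamma-1$ is invertible on $\T$.
\end{lemma}

\begin{proof}
The subspace $\bar\T^{G_K}$ is $G_\Q$-stable. It is not all of $\bar\T$, for then an eigenline of $\tau$ would be $G_\Q$-stable. So $\bar\T^{G_K}=0$. Moreover, $\bar\T$ is semisimple over the normal subgroup $G_K$, by Clifford's theorem. By the Brauer--Nesbitt theorem \cite[(30.16)]{CR}, a semisimple representation of a finite group over a finite field is determined by its characteristic polynomials. If every element of $G_K$ had the eigenvalue $1$ on $\bar\T$, we would therefore get $\bar\T\cong1\oplus\det\bar\T$ over $G_K$, a contradiction.

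Choose $g\in G_K$ without the eigenvalue $1$ on $\bar\T$. In the procyclic group generated by $g$, write $g=\gamma g_p$, with $\gamma$ of order prime to $p$ and $g_p$ of pro-$p$ order. As $g_p$ is unipotent on $\bar\T$, the elements $g$ and $\gamma$ have the same eigenvalues there. Thus $\det(\gamma-1)\in\calR^\times$.
\end{proof}

Fix such a $\gamma$, independently of $\alpha$, and fix an anticyclotomic Euler system $\{\cbf(n)\}$ for $(\T,\calP')$ over $K_\alpha$. For $n\in\calN(\calP')$, put
\[
\Delta_n=\prod_{\ell\mid n}\Delta_\ell,\qquad W_n=\T[\Gamma_\alpha\times\Delta_n].
\]
Let $[g]_n$ be the image of $g\in G_K$ in $\Gamma_\alpha\times\Delta_n$, which depends only on $g|_{L_n}$. Let $g$ act on $W_n$ by $t\otimes r\mapsto gt\otimes[g]_nr$, and let $F_\ell$ and $\chi_\ell$ act through the factor $\T$. Define elements of $\Zp[\Delta_\ell]$ by
\[
X_\ell=\sigma_\ell|_{K(\ell)}-1,\qquad \nu_\ell=\sum_{i=0}^{\ell}(1+X_\ell)^i,\qquad\text{so that}\quad X_\ell\nu_\ell=0 .
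\]
Setting $X_\ell=0$ defines a $G_K$-equivariant map $\pi_\ell\colon W_{n\ell}\to W_n$. We also regard $W_n$ as an $\calR$-submodule of $W_{n\ell}$, through $\Delta_n\subseteq\Delta_{n\ell}$. By Section \ref{sec:fields},
\begin{equation}\label{eq:action}
\sigma_\ell\ \text{acts on}\ W_{n\ell}\ \text{as}\ 1+X_\ell,\qquad \Phi_\ell\ \text{acts on}\ W_n\ \text{and}\ W_{n\ell}\ \text{as}\ F_\ell^2 .
\end{equation}

Since $[\gamma]_n=1$, the operator $\gamma-1$ is invertible on $W_n$. The coboundary of $w\in W_n$ has value $(\gamma-1)w$ at $\gamma$. Hence every class in $H^1(K,W_n)$ contains exactly one cocycle that vanishes at $\gamma$; we call it \emph{normalized}. The map $\T\to W_n$, $t\mapsto t\otimes1$, is $G_{L_n}$-equivariant, so we can make the following definition.

\begin{definition}\label{def:z}
Let $z_n\colon G_K\to W_n$ be the normalized cocycle in the class $\Cor^{L_n}_K(\cbf(n)\otimes1)$.
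\end{definition}

The three axioms of an Euler system translate into three properties of these cocycles.

\begin{lemma}\label{lem:z}
Let $n\in\calN(\calP')$, and let $\ell\in\calP'$ be prime to $n$.
\begin{enumerate}[label=\emph{(\alph*)},ref=(\alph*)]
\item\label{z:norm} $\pi_\ell\circ z_{n\ell}=a_\ell z_n$.
\item\label{z:unr} If $\calI\subseteq G_K$ is an inertia group at a prime not dividing $Np$, then $z_n$ vanishes on $\calI\cap G_{L_n}$.
\item\label{z:frob} There is $w\in W_{n\ell}$ such that $z_{n\ell}(\Phi_\ell)=\nu_\ell F_\ell\,z_n(\Phi_\ell)+(F_\ell^2-1)w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \ref{E1}, the class of $\pi_\ell\circ z_{n\ell}$ is
\[
\Cor^{L_n}_K\bigl((\Cor^{L_{n\ell}}_{L_n}\cbf(n\ell))\otimes1\bigr)=a_\ell\Cor^{L_n}_K(\cbf(n)\otimes1).
\]
So the two sides are normalized cocycles in the same class, and they are equal.

(b) The formula for $\res\circ\Cor$ shows that the restriction of $z_n$ to $G_{L_n}$ represents
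\begin{equation}\label{eq:theta}
\sum_{g\in\Gal(L_n/K)}g\,\cbf(n)\otimes[g]_n .
\end{equation}
Every $g\,\cbf(n)$ is unramified outside $Np$. Thus $z_n$ is a coboundary on $\calI\cap G_{L_n}$, a group that acts trivially on $W_n$.

(c) Let $g\in G_K$. Apply \ref{E2} to $g^{-1}\calD_\ell g$ and $g^{-1}\varphi_\ell g$, and conjugate by $g$. We find that $g\,\cbf(n\ell)$ and $\varphi_\ell g\,\cbf(n)$ agree on $\calD_\ell\cap G_{L_{n\ell}}$. This group contains $\Phi_\ell$, which commutes with $\varphi_\ell$, so
\[
(g\,\cbf(n\ell))(\Phi_\ell)\equiv F_\ell\,(g\,\cbf(n))(\Phi_\ell)\pmod{(F_\ell^2-1)\T}.
\]
Tensor with $[g]_{n\ell}$ and sum over $g\in\Gal(L_{n\ell}/K)$, working modulo $(F_\ell^2-1)W_{n\ell}$. By \eqref{eq:theta}, the left side becomes $z_{n\ell}(\Phi_\ell)$. By \ref{C2}, the elements with the same restriction to $L_n$ as $g$ are the $g\sigma_\ell^i$ with $0\le i\le\ell$, and $\sum_i[g\sigma_\ell^i]_{n\ell}=\nu_\ell[g]_{n\ell}=\nu_\ell[g]_n$. By \eqref{eq:theta} again, the right side becomes $\nu_\ell F_\ell\,z_n(\Phi_\ell)$.
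\end{proof}

We can now compute the value on inertia.

\begin{proposition}\label{prop:key}
Let $n\ell\in\calN(\calP')$ with $\ell\in\calL_{(e,j)}$. Then
\[
z_{n\ell}(\sigma_\ell)\equiv X_\ell\,\chi_\ell\,z_n(\Phi_\ell)\pmod{(J_j,X_\ell^2)W_{n\ell}}.
\]
\end{proposition}

\begin{proof}
Drop the index $\ell$ from the operators. Put $z=z_{n\ell}$ and $x=z_n(\Phi)$, and let $w$ be as in Lemma \ref{lem:z}\ref{z:frob}, so that $z(\Phi)=\nu Fx+(F^2-1)w$.

The commutator of $\sigma$ and $\Phi$ lies in $\calI_\ell\cap G_{L_{n\ell}}$, where $z$ vanishes. Hence $z(\Phi\sigma)=z(\sigma\Phi)$, that is, $(\Phi-1)z(\sigma)=(\sigma-1)z(\Phi)$. By \eqref{eq:action} and $X\nu=0$, this says
\[
(F^2-1)\,z(\sigma)=(F^2-1)\,Xw .
\]
Next apply $\pi$ to the formula for $z(\Phi)$. By Lemma \ref{lem:z}\ref{z:norm},
\[
(F^2-1)\,\pi w=\bigl(a_\ell-(\ell+1)F\bigr)x .
\]
The module $W_{n\ell}/J_jW_{n\ell}$ is a direct sum of copies of $\T/J_j\T$. So Lemma \ref{lem:chi} lets us cancel $F^2-1$ in both equations, which gives $z(\sigma)\equiv Xw$ and $\pi w\equiv\chi x$ modulo $J_j$. Since $w\equiv\pi w$ modulo $X$, the result follows.
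\end{proof}

\subsection{From Euler systems to Kolyvagin systems}\label{sec:ES-to-KS}

Let $n\in\calN(\calP'_\sfrak)$, and let $\bar W_n$ be the quotient of $W_n$ by $I_\sfrak$ and by all $X_\ell^2$ with $\ell\mid n$. The relation $(1+X_\ell)^{|\Delta_\ell|}=1$ that defines $\Zp[\Delta_\ell]$ is automatic modulo $(I_\sfrak,X_\ell^2)$, because $|\Delta_\ell|\in I_\sfrak$ by \eqref{eq:admissible}. Therefore
\[
\bar W_n=\bigoplus_{d\mid n}\Tsa\,X_d,\qquad\text{where } X_d=\prod_{\ell\mid d}X_\ell .
\]
Let $\bar z_n$ be the reduction of $z_n$ to $\bar W_n$. For each $\ell\mid n$ we have $a_\ell\in I_\sfrak$, so by Lemma \ref{lem:z}\ref{z:norm} the function $\bar z_n$ vanishes on setting $X_\ell=0$. Hence only the coefficient of $X_n$ can be nonzero, and we may write
\begin{equation}\label{eq:kappa}
\bar z_n(g)=\kappa(n)_{\sfrak,\alpha}(g)\,X_n\qquad(g\in G_K).
\end{equation}
As $\Delta_n$ fixes $X_n$ modulo the $X_\ell^2$, the submodule $\Tsa X_n$ is isomorphic to $\Tsa$ as a $G_K$-module. Thus $\kappa(n)_{\sfrak,\alpha}\colon G_K\to\Tsa$ is a cocycle. We use the same symbol for its class.

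\begin{proposition}\label{prop:KS}
The classes $\kappa(n)_{\sfrak,\alpha}$ form a $\{\chi_\ell\}$-Kolyvagin system for $(\Tsa,\calP'_\sfrak)$.
\end{proposition}

\begin{proof}
We omit the indices $\sfrak,\alpha$. By \ref{C1} and Lemma \ref{lem:z}\ref{z:unr}, the class $\kappa(n)$ is unramified outside $nNp$. Let $\ell\mid n$. Modulo $X_\ell^2$ we have $\nu_\ell\equiv(\ell+1)+\frac{\ell(\ell+1)}2X_\ell$. As $p$ is odd, \eqref{eq:admissible} shows that both $\nu_\ell$ and $F_\ell^2-1$ kill $\bar W_n$. So $\kappa(n)(\Phi_\ell)=0$, by Lemma \ref{lem:z}\ref{z:frob} for $n/\ell$ and $\ell$. By Lemma \ref{lem:z}\ref{z:unr}, $\kappa(n)$ also vanishes on $\calI_\ell\cap G_{L_n}$, which equals $\calI_\ell\cap G_{K[\ell]}$ by \ref{C2}. This group and $\Phi_\ell$ topologically generate $G_{K_\lambda}\cap G_{K[\ell]}$, whose index in $G_{K_\lambda}\cap G_{K(\ell)}$ is prime to $p$. Hence $\kappa(n)$ is transverse at $\ell$, and \ref{K1} holds.

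Now let $n\ell\in\calN(\calP'_\sfrak)$. Then $\ell\in\calL_{(e,j)}$ for some $(e,j)\succeq\sfrak$, and $J_j\subseteq I_\sfrak$. In $\bar W_{n\ell}$, Proposition \ref{prop:key} reads
\[
\kappa(n\ell)(\sigma_\ell)\,X_{n\ell}=\chi_\ell\,\kappa(n)(\Phi_\ell)\,X_{n\ell},
\]
which is \ref{K2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\alpha=0$. Neither $z_n$ nor $\chi_\ell$ depends on $\sfrak$. By \eqref{eq:kappa}, the class $\kappa(n)_{\tfrak,0}$ therefore reduces to $\kappa(n)_{\sfrak,0}$ whenever $\tfrak\succeq\sfrak$ and $n\in\calN(\calP'_\tfrak)$. So the systems of Proposition \ref{prop:KS} define an element $\koly\in\KSuni(\T,\calP',\{\chi_\ell\})$. Finally $W_1=\T$, and $\koly(1)$ is the class of $z_1$, namely $\Cor^{K[1]}_K\cbf(1)$.
\end{proof}

\begin{remark}\label{rk:propagation}
As in the proof of \cite[Proposition 2.35]{MZ}, we have taken the relaxed condition on $\Ts$ at $v\mid Np$ to be all of $H^1(K_v,\Ts)$. The theorem also holds for the condition propagated from $\T$, that is, the image of $H^1(K_v,\T)$, by the argument of \cite[Appendix A]{MR}. Indeed, $H^1(K_v,\T)$ is the inverse limit of the finite groups $H^1(K_v,\T_\tfrak)$ \cite[Appendix B.2]{Rub}. So for $\tfrak$ large, $H^1(K_v,\T)$ and $H^1(K_v,\T_\tfrak)$ have the same image in $H^1(K_v,\Ts)$ for every $v\mid Np$. For $n\in\calN(\calP'_\tfrak)$ the class $\kappa(n)_{\sfrak,0}$ lifts to $\T_\tfrak$, so its localization lies in this image. This suffices, because of the direct limit in Definition \ref{def:KS}.
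\end{remark}

\section{Iwasawa theory}

We now let $\alpha$ vary, and write $L_{n,\alpha}$, $W_{n,\alpha}$ and $z_{n,\alpha}$ for the objects above. The \emph{anticyclotomic twist} of $\T$ is the $G_K$-module $\T^\ac=\varprojlim_{\sfrak,\alpha}\Tsa$, and
\[
\KSuni(\T^\ac,\calP',\{\chi_\ell\})=\varprojlim_{\sfrak,\alpha}\,\varinjlim_{\tfrak\succeq\sfrak}\KS(\Tsa,\calP'_\tfrak,\{\chi_\ell\}).
\]

\begin{definition}[{\cite[Definition 3.7]{MZ}}]
A \emph{$p$-complete anticyclotomic Euler system} for $(\T,\calP')$ consists of an anticyclotomic Euler system $\{\bbf(np^\alpha)\}_{n\in\calN(\calP')}$ over $K_\alpha$ for each $\alpha\ge0$, such that
\begin{equation}\label{eq:vertical}
\Cor^{L_{n,\alpha+1}}_{L_{n,\alpha}}\bbf(np^{\alpha+1})=\bbf(np^\alpha).
\end{equation}
\end{definition}

Shapiro's isomorphism $H^1(L_{1,\alpha},\T)\cong H^1(K[1],\T[\Gamma_\alpha])$ is the map $y\mapsto\Cor^{L_{1,\alpha}}_{K[1]}(y\otimes1)$ (see \cite[Section I.6]{NSW}). Through it, $\varprojlim_\alpha\bbf(p^\alpha)$ is an element of $H^1(K[1],\T^\ac)$. The following result contains \cite[Theorem 3.8]{MZ}, which is the precise form of Theorem \ref{thm:B}.

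\begin{theorem}\label{th:iwasawa}
Let $\{\bbf(np^\alpha)\}$ be a $p$-complete anticyclotomic Euler system for $(\T,\calP')$. There is $\koly^\ac\in\KSuni(\T^\ac,\calP',\{\chi_\ell\})$ with $\koly^\ac(1)=\Cor^{K[1]}_K\varprojlim_\alpha\bbf(p^\alpha)$.
\end{theorem}

\begin{proof}
By \eqref{eq:vertical}, the projection $W_{n,\alpha+1}\to W_{n,\alpha}$ sends $z_{n,\alpha+1}$ to a normalized cocycle in the class of $z_{n,\alpha}$, hence to $z_{n,\alpha}$ itself. By \eqref{eq:kappa}, the systems of Proposition \ref{prop:KS} are then compatible in both $\sfrak$ and $\alpha$, and they define $\koly^\ac$. The image of $\koly^\ac(1)$ in $H^1(K,\T[\Gamma_\alpha])$ is the class of $z_{1,\alpha}$, which is $\Cor^{K[1]}_K\Cor^{L_{1,\alpha}}_{K[1]}(\bbf(p^\alpha)\otimes1)$.
\end{proof}

Remark \ref{rk:propagation} applies to $\T^\ac$ as well, with the pair $(\sfrak,\alpha)$ in place of $\sfrak$.

\section{Complements}\label{sec:complements}

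Nothing in this section is needed for Theorems \ref{thm:A} and \ref{thm:B}.

\subsection{Derivative classes}

In applications one checks finer local conditions at $Np$ for Kolyvagin's derivative classes (see \cite[Section 4]{MZ}). These verifications apply to our classes, because the two families coincide. Put $D_n=\prod_{\ell\mid n}\sum_{i=1}^\ell i\sigma_\ell^i$. The class of \cite[Definitions 2.34 and 3.12]{MZ} is $\Cor^{L_1}_K(y\otimes1)$, for $y$ as in the next statement.

\begin{proposition}
Let $n\in\calN(\calP'_\sfrak)$, and let $y\in H^1(L_1,\Ts)$ restrict to the image of $D_n\cbf(n)$ in $H^1(L_n,\Ts)$. Then $\kappa(n)_{\sfrak,\alpha}=\Cor^{L_1}_K(y\otimes1)$.
\end{proposition}

\begin{proof}
The $\sigma_\ell$ with $\ell\mid n$ generate $\Delta_n$. So we can choose representatives $\eta\in\Gal(L_n/K)$ for the cosets of $\Gal(L_n/L_1)$ with trivial image in $\Delta_n$. For $g=\eta\prod_\ell\sigma_\ell^{i_\ell}$, the coefficient of $X_n$ in $[g]_n$ is $[\eta]_1\prod_\ell i_\ell$. By \eqref{eq:theta}, both classes therefore restrict to $\sum_\eta\eta D_n\cbf(n)\otimes[\eta]_1$ over $L_n$.

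It remains to see that restriction to $L_n$ is injective on $H^1(K,\Tsa)$. Let $L'$ be the maximal $p$-extension of $K$ in $L_n$. Since $\gamma\in G_{L'}$, we have $H^0(L',\Tsa)=0$, so restriction from $K$ to $L'$ is injective. Restriction from $L'$ to $L_n$ is injective because $p\nmid[L_n:L']$.
\end{proof}

\subsection{Removing the modification}

Let $\calP^\circ\subseteq\calP'$ and $\calP^\circ_\sfrak\subseteq\calP'_\sfrak$ be obtained by replacing $\calL_\tfrak$ with $\calL_\tfrak^\circ$ in Definition \ref{def:primes}. These sets are infinite by Lemma \ref{lem:infinite}. For Heegner points on elliptic curves, the derivative classes are eigenvectors for $\tau$, and the modification is removed by a choice of signs \cite[Remark 4.4]{MZ}. Over $\calP^\circ$, the same correction works in general if it is made on both eigenspaces at once.

\begin{theorem}\label{th:unmodified}
Let $\{\cbf(n)\}$ be an anticyclotomic Euler system for $(\T,\calP')$ over $K$. There is $\koly'\in\KSuni(\T,\calP^\circ,\{\mathrm{id}\})$ with $\koly'(1)=\Cor^{K[1]}_K\cbf(1)$.
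\end{theorem}

\begin{proof}
Let $\ell\in\calL^\circ_{(e,j)}$ with $(e,j)\succeq\sfrak$. The element $b$ in \eqref{eq:chi-def} satisfies $p^eb\in I_{(2e,j)}$, so $b\in I_{(e,j)}\subseteq I_\sfrak$. Hence $\chi_\ell=F_\ell$ on $\Ts$.

The elements $\tau$ and $\varphi_\ell$ act in the same way on $H^1(K,\Ts)$, since they agree on $K$. Modulo wild inertia, the $\ell$-th power of $\varphi_\ell^{-1}\sigma_\ell\varphi_\ell$ is $\sigma_\ell$, and $\ell$ acts on $\Ts$ as $-1$. So for $y\in H^1(K,\Ts)$ we have
\[
(\tau y)(\Phi_\ell)=F_\ell\,y(\Phi_\ell),\qquad(\tau y)(\sigma_\ell)=-F_\ell\,y(\sigma_\ell).
\]
For $n\in\calN(\calP^\circ_\sfrak)$ with $r$ prime factors, put $\varepsilon_r=(-1)^{r(r+1)/2}$ and $\kappa'(n)_\sfrak=\varepsilon_r\,\tau^r\kappa(n)_{\sfrak,0}$. These classes satisfy \ref{K1}, because each $K(\ell)$ is Galois over $\Q$. Since $\varepsilon_{r+1}=(-1)^{r+1}\varepsilon_r$ and $F_\ell^2=1$ on $\Ts$, Proposition \ref{prop:KS} gives
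\[
\kappa'(n\ell)_\sfrak(\sigma_\ell)=\varepsilon_{r+1}(-F_\ell)^{r+1}F_\ell\,\kappa(n)_{\sfrak,0}(\Phi_\ell)=\varepsilon_rF_\ell^r\,\kappa(n)_{\sfrak,0}(\Phi_\ell)=\kappa'(n)_\sfrak(\Phi_\ell).
\]
The classes $\kappa'(n)_\sfrak$ are compatible as $\sfrak$ varies, and $\kappa'(1)_\sfrak=\kappa(1)_{\sfrak,0}$.
\end{proof}

We make no such claim for $\T^\ac$, on which complex conjugation acts only semilinearly.

\end{document}
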